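\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The computational threshold for reliable sampling from the Sherrington-Kirkpatrick Gibbs measure}
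\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of sampling from the zero-field Sherrington-Kirkpatrick Gibbs measure in normalized Wasserstein distance. Efficient samplers are known at every inverse temperature $\beta<1$, while for $\beta>1$ only restricted classes of algorithms have been ruled out. We prove that for every $\beta>1$, unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm achieves a small constant error on all but an $\exp(-n^{0.999})$ fraction of the coupling matrices. Nothing is assumed about the form of the algorithm.

In the other direction, for every $\beta<1$ and every accuracy, an algorithm of complexity $O(n^2)$ succeeds on all but an $e^{-cn}$ fraction of the matrices. For samplers this reliable, the spin glass transition is therefore a computational transition. The same holds for approximating the log-partition function. We do not exclude low-temperature samplers whose failure probability vanishes more slowly.

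The hardness proof uses the marginal stability of the spin glass phase as an amplifier, which lets a weak low-rank perturbation of the disorder encode an arbitrary instance of Max-Cut.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma_n=\{-1,+1\}^n$ and let $A\sim\GOE(n)$, so that $A$ is symmetric with independent centered Gaussian entries, of variance $1/n$ above the diagonal and $2/n$ on it. The Sherrington-Kirkpatrick (SK) Gibbs measure at inverse temperature $\beta$ is
\begin{equation}
\mu_A(x)=\frac{1}{Z(A)}\,e^{\beta H_A(x)},\qquad H_A(x)=\frac12\ip{x}{Ax},\qquad x\in\Sigma_n .
\end{equation}
A sampler is a randomized algorithm that reads $A$ and outputs a point of $\Sigma_n$, whose law we call $\mu^{\alg}_A$. Following El Alaoui, Montanari and Sellke \cite{AMS22}, we measure its error by
\[
W_{2,n}(\mu,\nu)^2=\inf\Big\{\tfrac1n\E\|x-x'\|^2:\ x\sim\mu,\ x'\sim\nu\Big\}.
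\]

The high-temperature side of the problem is well understood. Functional inequalities were proved for $\beta<1/4$ in \cite{BB19,EKZ22}. The stochastic localization algorithm of \cite{AMS22} samples in $W_{2,n}$ for $\beta<1/2$, and Celentano \cite{Cel24} extended its analysis to $\beta<1$. Total variation guarantees in the same range were obtained recently \cite{OAI26,LSS26,HLY26,DHMR26}.

Sampling is widely believed to be hard for $\beta>1$, but the evidence concerns particular kinds of algorithms. Disorder chaos rules out samplers whose output law depends continuously on $A$ \cite{AMS22}, and Glauber dynamics mixes exponentially slowly at low enough temperature \cite{Sel25}. Results that apply to all algorithms concern other tasks. Gamarnik and K{\i}z{\i}lda\u{g} \cite{GK21} showed that computing $Z(A)$ \emph{exactly} is hard on average. Sampling is hard for worst-case matrices under spectral constraints \cite{KLR22,GKK24}, and, under the low-degree conjecture, for certain planted ensembles \cite{Kun24}. For the hard-core model on worst-case graphs, the theorems of Weitz \cite{Wei06} and Sly \cite{Sly10} identify the physical threshold with the onset of $\mathsf{NP}$-hardness. To our knowledge, no statement of that kind was available for the SK model.

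We prove such a statement by keeping track of the probability, over $A$, that the sampler fails. There are two results.
\begin{description}
\item[Hardness for all efficient algorithms, for $\beta>1$.] A polynomial-time sampler with small constant error and failure probability $\exp(-n^{0.999})$ would imply $\mathsf{NP}=\mathsf{RP}$.
\item[Reliable sampling for $\beta<1$.] For any constant error, failure probability $e^{-cn}$ is achieved in time $O(n^2)$.
\end{description}
The first result trades the stability assumption of \cite{AMS22} for a requirement on the success probability alone. Remark \ref{rmk:limits} says what it leaves open.

The reduction rests on three facts about the spin glass phase.
\begin{itemize}
\item \emph{Marginality.} A Gaussian external field of small variance $h^2$ raises the free energy per spin by $h^2/(2\beta)$. Consequently a spike $(\theta/n)GG^\top$, with $G$ a thin Gaussian matrix, brings the system to the edge of ferromagnetic order as $\theta\uparrow1$. This is also the value up to which the spike is nearly undetectable. For $\beta<1$, ordering would require $\theta>1/\beta$.
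\item \emph{Amplification.} Near that edge, the soft directions mediate strong interactions among a small set of sites at little statistical cost. We choose these interactions so that the gain in free energy is proportional to the maximum cut of a given graph.
\item \emph{Pinning.} The gain is of order $n^{1-c}$, and the sites involved are too few to be seen in $W_{2,n}$. However, the gain disappears once the system is weakly attracted to one of its own Gibbs samples. It can therefore be recovered by integrating a macroscopic overlap over the strength of the attraction.
\end{itemize}
The identity behind the first item is classical in physics \cite{MPV87}, and at $n=\infty$ it follows from Lopatto's theorem on full replica symmetry breaking \cite{Lop26}. We need it with a polynomially small error, which we prove in Theorem \ref{thm:response}.

Several ingredients are adapted from earlier work. Encoding Max-Cut in competing phases is the method of \cite{Sly10}, and hiding a planted structure at the spectral edge appears in \cite{BKW20}. Our lower bound on the free energy is a quantitative form of Montanari's incremental message passing \cite{Mon19}, analyzed by Bolthausen's conditioning technique \cite{Bol14}. Appendix \ref{app} follows El Alaoui and Krzakala \cite{EK18}. Quantitative versions of the Parisi formula and of SK optimization are the subject of \cite{AL26,HCKO26}, which we do not use.

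Section \ref{sec:main} describes the reduction and states the results. Section \ref{sec:parisi} recalls what we need about the Parisi solution, and Section \ref{sec:field} treats weak fields. The reduction is analyzed in Section \ref{sec:reduction}, and the case $\beta<1$ in Section \ref{sec:high}.

\section{Main results}\label{sec:main}

\begin{definition}
An algorithm is an \emph{$(\eps,p_n)$-sampler} at inverse temperature $\beta$ if, for all large $n$,
\[
\P_{A\sim\GOE(n)}\big(W_{2,n}(\mu_A^{\alg},\mu_A)>\eps\big)\le p_n .
\]
\end{definition}
A polynomial-time algorithm may read polynomially many binary digits of each entry of $A$.

\subsection{Hardness for all efficient algorithms, for $\beta>1$}

\subsubsection{The reduction}

Take a graph with $k$ edges and no isolated vertices, and let $\varphi\in[1/2,1]$ be the largest fraction of edges in a cut. There is an absolute constant $\alpha\in(0,1)$ such that computing $\varphi$ within $\pm\alpha$ is $\mathsf{NP}$-hard \cite{PY91,ALMSS98}. Let $\rho=\rho(\beta)>0$ be the constant in Proposition \ref{prop:known}(d), and set
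\begin{equation}\label{eq:params}
n=k^{600},\qquad \kappa=k^{-3},\qquad \theta=\frac1{1+\kappa},\qquad \delta=k^{-10},\qquad T=\frac{64\,\delta}{\rho}.
\end{equation}
We have not optimized these exponents.

The graph is stored in a matrix $Y\in\R^{n\times k}$. Each vertex is given $nk^{-12}$ rows of $Y$, all equal to $k^5$ times its row in the signed vertex-edge incidence matrix. The other rows vanish. Then $Y$ has at most $2nk^{-11}$ nonzero rows, and
\begin{equation}\label{eq:Y}
\|Y\|_F^2=\frac{2n}{k},\qquad b:=\frac1n\max_{\|z\|=1}\|Yz\|_1=\frac1n\max_{x\in\Sigma_n}\|Y^\top x\|=2\sqrt{\kappa\delta\varphi}.
\end{equation}
For the last equality, note that by convexity the maximum is attained with $x$ constant on the rows of each vertex.

Let $W_0,W_1\sim\GOE(n)$, and let $G\in\R^{n\times k}$ have standard Gaussian entries, all independent. Put $W=\sqrt{1-k^{-11}}\,W_0+k^{-11/2}W_1$, and let $v\in\Sigma_n$ be the output of the sampler on $W_0$. For $U\in\{0,Y\}$ and $t\in[0,T]$, define
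\begin{equation}\label{eq:AU}
A_U(t)=W+\frac{\theta}{n}(G+U)(G+U)^\top+\frac tn\,vv^\top .
\end{equation}
With $R(x,x')=\ip{x}{x'}/n$ denoting the overlap, one trial of the reduction is Algorithm \ref{alg}.

\begin{algorithm}
\DontPrintSemicolon
\KwIn{A graph with $k$ edges, and a sampler $\ALG$.}
Draw $W_0,W_1,G$ and set $v=\ALG(W_0)$\;
\For{$U\in\{0,Y\}$}{
Draw $x^j=\ALG(A_U(jT/k))$ for $j=1,\dots,k$, with independent seeds\;
$\widehat I_U=(T/k)\sum_{j\le k}R(x^j,v)^2$\;
}
\lIf{$\widehat I_0\ge\rho T/3$}{\Return $(\widehat I_0-\widehat I_Y)/(4\delta)$}
\lElse{\Return ``fail''}
\caption{\textsc{Max-Cut from an SK sampler}}\label{alg}
\end{algorithm}

\subsubsection{The hardness theorem}

\begin{theorem}\label{thm:hard}
For every $\beta>1$ there is $\eps_0>0$ with the following property. If a polynomial-time $(\eps_0,\exp(-n^{0.999}))$-sampler exists at inverse temperature $\beta$, then $\mathsf{NP}=\mathsf{RP}$.
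\end{theorem}

Since $W_{2,n}^2\le4\,d_{\mathrm{TV}}$, the theorem covers sampling in total variation as well. By \eqref{eq:iso} below, it also has a form that does not mention small probabilities.

\begin{corollary}\label{cor:robust}
Let $\beta>1$ and assume $\mathsf{NP}\ne\mathsf{RP}$. Let $\mathcal G_n$ be any sets of matrices with $\GOE(n)$-probability at least $1/2$. Then no polynomial-time sampler has error at most $\eps_0$ on every matrix within Frobenius distance $n^{-1/3000}$ of $\mathcal G_n$, for all large $n$.
\end{corollary}

For comparison, a typical $A$ has Frobenius norm close to $\sqrt n$.

\begin{remark}\label{rmk:limits}
Theorem \ref{thm:hard} does not rule out a sampler whose failure probability is merely $o(1)$, or $n^{-C}$. Approximate sampling is possible with an $\mathsf{NP}$ oracle \cite{JVV86}. Ruling out such samplers from $\mathsf{NP}\neq\mathsf{RP}$ would thus require a worst-case to average-case reduction of a kind that is not known for any problem; see \cite{BT06}. The case $\beta=1$ is not addressed here.
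\end{remark}

\subsection{Reliable sampling for $\beta<1$}

The next theorem shows that the reliability required above is attainable throughout the high-temperature phase.

\begin{theorem}\label{thm:easy}
For every $\beta<1$ and $\eps>0$ there are $c>0$ and an $(\eps,e^{-cn})$-sampler of complexity $O(n^2)$.
\end{theorem}

The algorithm is the one of \cite{AMS22}; only the bound on its failure probability is new. The same threshold governs the partition function.

\begin{theorem}\label{thm:count}
\begin{enumerate}
\item[(a)] If $\beta>1$ and $\mathsf{NP}\ne\mathsf{RP}$, no randomized polynomial-time algorithm computes $\log Z(A)$ within $\pm n^{0.98}$, with probability $9/10$ over its seed, for all $A$ outside a set of probability $\exp(-n^{0.999})$.
\item[(b)] If $\beta<1$, then $|\log Z(A)-n(\log2+\beta^2/4)|\le C\sqrt n$ with probability at least $1-e^{-cn}$, for all large $n$.
\end{enumerate}
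\end{theorem}

\subsection{Notations}

Constants $c,C>0$ may depend on $\beta$ and may change between lines. ``With high probability'' means with probability tending to one. We write $\mu[f]$ for the mean of $f$ under $\mu$, and $g$ for a standard Gaussian vector in $\R^n$ independent of $A$. For $S\subseteq\Sigma_n$ and $y\in\R^n$, let
\[
Z_S(A,y)=\sum_{x\in S}e^{\beta H_A(x)+\ip{y}{x}},\qquad F_n(h)=\frac1n\E\log Z(A,hg),
\]
where $S$ is omitted if $S=\Sigma_n$, and $y$ is omitted if $y=0$. The entropy of a spin with mean $m$ is $\ent(m)$.

We use three standard Gaussian facts \cite{Led01}. First, for bounded $h$, $\log Z_S(A,hg)$ is $C\sqrt n$-Lipschitz in the underlying standard Gaussian variables, so it deviates from its mean by $r$ with probability at most $2e^{-cr^2/n}$. Second, if $\P(A\in\mathcal G)\ge1/2$, then
\begin{equation}\label{eq:iso}
\P\big(\mathrm{dist}_F(A,\mathcal G)>r\big)\le e^{-nr^2/4}.
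\end{equation}
Third, for a symmetric matrix $M$ the law of $A+M$ has density $L_M(A)=\exp(\frac n2\ip{A}{M}-\frac n4\|M\|_F^2)$ with respect to the law of $A$, and $\E[L_ML_{M'}]=\exp(\frac n2\ip{M}{M'})$. By Cauchy--Schwarz,
\begin{equation}\label{eq:shift}
\P(A+M\in\mathcal E)\le e^{n\|M\|_F^2/4}\,\P(A\in\mathcal E)^{1/2}.
\end{equation}

\section{Properties of the Parisi solution}\label{sec:parisi}

We assume $\beta>1$ until Section \ref{sec:high}. Let $\zeta_\beta$ be the Parisi measure and $\zeta(t)=\zeta_\beta([0,t])$. Let $\Phi$ solve
\begin{equation}\label{eq:pde}
\partial_t\Phi+\frac{\beta^2}2\big(\Phi_{xx}+\zeta(t)\Phi_x^2\big)=0,\qquad \Phi(1,x)=\log2\cosh x,
\end{equation}
and set $\Par=\Phi(0,0)-\frac{\beta^2}2\int_0^1t\zeta(t)\,\de t$. For a Brownian motion $B$, define
\[
\de X_t=\beta^2\zeta(t)\Phi_x(t,X_t)\,\de t+\beta\,\de B_t,\quad X_0=0,\qquad M_t=\Phi_x(t,X_t),\qquad \Gamma(t)=\E M_t^2 .
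\]

\begin{proposition}\label{prop:known}
The following facts are known.
\begin{enumerate}
\item[(a)] \cite{AC15a,AC15b} The function $\Phi$ is even in $x$, its spatial derivatives of positive order are bounded and continuous, and $\Phi_{xx}>0$. It depends continuously on the measure. Moreover $\de M_t=\beta\Phi_{xx}(t,X_t)\,\de B_t$.
\item[(b)] \cite[Theorem 1.1]{Lop26} The support of $\zeta_\beta$ is an interval $[0,q]$ with $0<q<1$.
\item[(c)] \cite{Che17,JT17} Every point of the support minimizes $t\mapsto\int_t^1(\Gamma(s)-s)\,\de s$ on $[0,1]$.
\item[(d)] \cite{Tal06}, \cite[Chapter 3]{Pan13} $\lim_n\E\mu_A^{\otimes2}[R^2]=\int t^2\zeta_\beta(\de t)>0$. We fix a rational $\rho>0$ below this limit.
\item[(e)] \cite{Gue03} For all $n$ and $h$, $F_n(h)\le\Par+\E\Phi(0,hg_1)-\Phi(0,0)$.
\end{enumerate}
\end{proposition}

Parts (b) and (c) give
\begin{equation}\label{eq:opt}
\Gamma(t)=t\quad(0\le t\le q),\qquad\int_q^t(\Gamma(s)-s)\,\de s\le0\quad(q\le t\le1).
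\end{equation}

\begin{lemma}\label{lem:parisi}
Let $\chi(t)=\beta\,\E\Phi_{xx}(t,X_t)>0$. Then:
\begin{enumerate}
\item[(a)] $\Phi_{xx}(0,x)\le\Phi_{xx}(0,0)=1/\beta$ for all $x$;
\item[(b)] $1-\beta t\le\chi(t)\le1$ for $t\in[0,q]$;
\item[(c)] $\Par=\beta\,\E[M_qB_q]+\E\ent(M_q)+\beta^2(1-q)^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,q]$ we have $\beta^2\E\Phi_{xx}(t,X_t)^2=\Gamma'(t)=1$. At $t=0$ this is the equality in (a). The function $D=\Phi_{xxx}$ solves
\[
\partial_tD+\tfrac{\beta^2}2D_{xx}+\beta^2\zeta\,(\Phi_xD_x+3\Phi_{xx}D)=0 .
\]
It vanishes at $x=0$, and $D(1,x)\le0$ for $x\ge0$. The maximum principle gives $D\le0$ for $x\ge0$ (see also \cite{Lop26}), which completes (a).

By It\^o's formula, $\Phi_{xx}(t,X_t)$ has drift $-\beta^2\zeta\Phi_{xx}^2$. Hence $\chi(t)=1-\beta\int_0^t\zeta$, which gives (b).

For (c), put $J=\beta^2\int_0^qt\zeta(t)\,\de t$. It\^o's formula and \eqref{eq:opt} give $\E\Phi(q,X_q)=\Phi(0,0)+J/2$ and $\E[X_qM_q]=\beta\E[B_qM_q]+J$. Since $\zeta=1$ on $[q,1]$, we have $\Phi(q,x)=\log2\cosh x+\beta^2(1-q)/2$. Thus $M_q=\tanh X_q$ and $\Phi(q,X_q)=\ent(M_q)+X_qM_q+\beta^2(1-q)/2$. Substituting into $\Par=\Phi(0,0)-J/2-\beta^2(1-q^2)/4$ proves the claim.
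\end{proof}

\section{Response to a weak external field}\label{sec:field}

\begin{theorem}\label{thm:response}
For all $n$ and $h\ge0$ we have $F_n(h)\le\Par+h^2/(2\beta)$. There are $h_0,C>0$ such that, for $h\le h_0$ and all large $n$,
\[
F_n(h)\ge\Par+\frac{h^2}{2\beta}-C\big(h^3+n^{-1/50}\big).
\]
\end{theorem}

The upper bound is immediate from Proposition \ref{prop:known}(e) and Lemma \ref{lem:parisi}(a). The lower bound is proved in Section \ref{sec:lower}. We first show that the response is strictly smaller among configurations aligned with a given vector.

\subsection{The response of an aligned set}

\begin{proposition}\label{prop:sector}
For each $u\in(0,1)$ there are $\omega,c_u,h_u\in(0,1)$ such that the function
\[
\Psi_h(A)=\frac1\omega\log\E_g\big[Z(A,hg)^\omega\big]-\frac{\omega h^2u^2n}2
\]
has the following two properties.
\begin{enumerate}
\item[(a)] For every $A$ and $v\in\Sigma_n$, the set $S=\{x:R(x,v)\ge u\}$ satisfies $\E_g\log Z_S(A,hg)\le\Psi_h(A)$.
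\item[(b)] For $h\le h_u$ we have $\E\Psi_h(A)\le n\big(\Par+h^2/(2\beta)-c_uh^2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_0=\min(u^2,q)/2$ and $\omega=\zeta(t_0)$. By Proposition \ref{prop:known}(b), $\omega\in(0,1)$.

(a) For $\lambda\ge0$ we have $Z(A,h(g+\lambda v))\ge e^{h\lambda un}Z_S(A,hg)$. The law of $g+\lambda v$ has relative entropy $\lambda^2n/2$ with respect to that of $g$. The Donsker--Varadhan inequality therefore gives
\[
h\lambda un+\E_g\log Z_S(A,hg)\le\frac1\omega\log\E_g\big[Z(A,hg)^\omega\big]+\frac{\lambda^2n}{2\omega}.
\]
Take $\lambda=\omega hu$.

(b) Let $\nu$ be a finitely supported measure with an atom at $t_0$ and $\nu([0,t_0])=\omega$. Let $(w_\gamma)$ be the weights of its Ruelle cascade. Attach independent copies of $g$ to the vertices of the level with exponent $\omega$, and write $g_\gamma$ for the copy above the leaf $\gamma$. The recursion for cascade averages \cite[Section 2.3]{Pan13} gives
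\[
\E\log\sum_\gamma w_\gamma Z(A,hg_\gamma)=\frac1\omega\,\E\log\E_g\big[Z(A,hg)^\omega\big].
\]
Apply Guerra's interpolation \cite[Chapter 3]{Pan13} to the left side. It modifies only the term $H_A$, and the sign of its remainder is not affected by the extra field. At the decoupled end, that field adds one Gaussian step with exponent $\omega$ at time $t_0$. Letting $\nu\to\zeta_\beta$, we obtain the upper bound $n(\Par+D(0,0))$. Here $\Phi+D$ solves the equation in \eqref{eq:pde} on $[0,t_0]$, with
\[
D(t_0,x)=\frac1\omega\log\E e^{\omega\Phi(t_0,x+hg_1)}-\Phi(t_0,x)=\frac{h^2}2\big(\Phi_{xx}+\omega\Phi_x^2\big)(t_0,x)+O(h^4)
\]
uniformly in $x$. By It\^o's formula, $e^{D(t,X_t)}$ has drift $\frac{\beta^2}2(1-\zeta)D_x^2e^D\ge0$. Using Lemma \ref{lem:parisi}(b) and \eqref{eq:opt},
\[
D(0,0)\le\log\E e^{D(t_0,X_{t_0})}\le\frac{h^2}2\Big(\frac1\beta+\omega t_0\Big)+Ch^4 .
\]
Since $t_0\le u^2/2$, the claim holds with $c_u=\omega u^2/8$ and $h_u$ small.
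\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:response}}\label{sec:lower}

We construct a magnetization vector of nearly optimal energy and then sum over the configurations around it. The second step uses the following lemma, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:band}
Let $m\in(-1,1)^n$ have i.i.d.\ coordinates distributed as $M_q$, and let $\pi$ be the product measure on $\Sigma_n$ with mean $m$. Let $\mathcal T\subseteq\Sigma_n$ be a random set with $\pi(\mathcal T)\ge1/2$, and let $W\sim\GOE(n)$ be independent of $(m,\mathcal T)$. Then with high probability
\[
\log\pi\Big[\one_{\mathcal T}(x)\exp\Big(\beta H_W(x-m)-\frac{\beta^2\|x-m\|^4}{4n}\Big)\Big]\ge-n^{0.8}.
\]
\end{lemma}

It is enough to treat $h\ge h_1:=n^{-1/100}$. Indeed, for $h<h_1$, Jensen's inequality applied to the extra variance gives $F_n(h)\ge F_n(h_1)-h_1^2/2$, and $h_1^2=n^{-1/50}$.

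\medskip\noindent\emph{Step 1: the time steps.}
Let $J=\lceil1/h\rceil$ and $a_1=h/\beta$. Set $a_j=a_1(J+1-j)/J$ for $j\le J$ and $a_j=a_1/J$ afterwards. Let $t_j=\sum_{i\le j}a_i^2$. We stop at the first index $K$ with $t_K\ge q$ and decrease $a_K$ so that $t_K=q$. For $h_0$ small we have $t_J\le2h<q$ and $K\le Ch^{-4}\le Cn^{0.04}$.

Let $\chi_j$ be the average of $\chi$ on $[t_{j-1},t_j]$. The normalized increments
\[
\xi_j=\frac{B_{t_j}-B_{t_{j-1}}}{a_j},\qquad w_j=\frac{M_{t_j}-M_{t_{j-1}}}{a_j}
\]
have uniformly bounded fourth moments. By \eqref{eq:opt} and the orthogonality of martingale increments,
\begin{equation}\label{eq:gram}
\E[w_jw_l]=\one_{j=l},\qquad\E[w_j\xi_l]=\chi_j\one_{j=l},\qquad\E[M_qB_q]=\sum_ja_j^2\chi_j .
\end{equation}

\medskip\noindent\emph{Step 2: exploring the matrix.}
We build $n$ independent copies of $(B,X,M)$, so that $\xi_j$ and $w_j$ become vectors in $\R^n$. The Brownian bridges on the intervals $[t_{j-1},t_j]$ are drawn in advance, independently of $(A,g)$. Put $\xi_1=g$.

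Once $\xi_1,\dots,\xi_j$ are known, so are $w_1,\dots,w_j$. Let $e_1,\dots,e_j$ be their Gram--Schmidt orthonormalization, and let $P_j$ project onto the orthogonal complement of $e_1,\dots,e_j$. Reveal $Ae_j$ and set
\[
\xi_{j+1}=\sqrt n\,P_jAe_j+(I-P_j)\xi_{j+1}',
\]
where $\xi_{j+1}'$ is a fresh standard Gaussian vector.

By induction and the rotational invariance of the GOE, the conditional law of $P_{j-1}AP_{j-1}$ just before $Ae_j$ is revealed is that of $P_{j-1}WP_{j-1}$, with $W$ an independent GOE matrix. Hence $\xi_{j+1}$ is a standard Gaussian vector independent of the past, and $\ip{e_j}{Ae_j}\sim\mathsf N(0,2/n)$. The $n$ copies are therefore exactly independent, with the correct law. After the last step we may write $P_KAP_K=P_KWP_K$, with $W\sim\GOE(n)$ independent of everything revealed. Let $m=\sum_ja_jw_j$ be the vector of the values of $M_q$.

\medskip\noindent\emph{Step 3: the energy of $m$.}
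Let $\epsilon=n^{-1/3}$. By Chebyshev's inequality, outside an event of probability $O(K^2n^{-1/3})=o(1)$, the coordinate averages of all of $w_jw_l$, $w_j\xi_l$, $\xi_j^2$, $M_q^2$, $X_q^2$ and $\ent(M_q)$ are within $\epsilon$ of their means. With high probability also $|\ip{e_j}{Ae_j}|\le\epsilon$ for all $j$, and $\|A\|_{\op},\|W\|_{\op}\le3$. We work on these events.

The Gram matrix of the vectors $w_j/\sqrt n$ is within $K\epsilon=o(1)$ of the identity in operator norm. So for every vector $y$ we have $\|(I-P_j)y\|^2\le\frac2n\sum_{i\le j}\ip{w_i}{y}^2$. Together with $\sum_ja_j\le\sqrt K$, this yields
\[
\|\sqrt n\,e_j-w_j\|\le C\sqrt{Kn}\,\epsilon,\qquad\Big\|P_jm-\sum_{l>j}a_lw_l\Big\|\le CK\sqrt n\,\epsilon .
\]
Since $m$ lies in the span of the $e_j$, \eqref{eq:gram} gives
\begin{align*}
\frac{H_A(m)}n&=\sum_{j<K}\frac{\ip m{e_j}}{\sqrt n}\cdot\frac{\ip{P_jm}{\xi_{j+1}}}n+\frac1{2n}\sum_{j\le K}\ip m{e_j}^2\ip{e_j}{Ae_j}\\
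&=\sum_{j<K}a_ja_{j+1}\chi_{j+1}+O(K^2\epsilon).
\end{align*}
The sequence $(a_j)$ is nonincreasing, so Lemma \ref{lem:parisi}(b) implies
\begin{align*}
\sum_{j<K}a_ja_{j+1}\chi_{j+1}-\E[M_qB_q]&=-a_1^2\chi_1+\sum_{j<K}(a_j-a_{j+1})a_{j+1}\chi_{j+1}\\
&\ge-a_1^2+(1-\beta t_J)\frac{J-1}{2J}a_1^2\ \ge\ -\frac{a_1^2}2-Ch^3 .
\end{align*}
Also $\ip gm/n=a_1\chi_1+O(\sqrt K\epsilon)$. Recalling that $a_1=h/\beta$, and noting that $K^2\epsilon\le h^3$, we get
\begin{equation}\label{eq:energy}
\frac{\beta H_A(m)+h\ip gm}n\ge\beta\,\E[M_qB_q]+\frac{h^2}{2\beta}-Ch^3 .
\end{equation}

\medskip\noindent\emph{Step 4: summing around $m$.}
Write $y=x-m$, and let $\Pi$ project onto the span of $e_1,\dots,e_K$, $Am$, $g$ and $\operatorname{arctanh}m$. These vectors have all been revealed. Under the product measure $\pi$ with mean $m$, the vector $y$ has independent centered coordinates of variance at most one. For $C$ large, the set
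\[
\mathcal T=\Big\{x:\ \|\Pi y\|^2\le CK,\ \ \big|\|y\|^2-n+\|m\|^2\big|\le C\sqrt n\Big\}
\]
therefore has $\pi(\mathcal T)\ge1/2$. For $x\in\mathcal T$, each of
\[
\ip{Am}y,\qquad\ip gy,\qquad\ip{\operatorname{arctanh}m}y,\qquad H_A(y)-H_W(y)
\]
is $O(\sqrt{nK})$, and $\|y\|^4/n=n(1-q)^2+O(n\epsilon)$. Moreover $-\log\pi(x)=\sum_i\ent(m_i)-\ip{\operatorname{arctanh}m}y$. Restricting the partition function to $\mathcal T$ and applying Lemma \ref{lem:band}, we find that with high probability
\[
\log Z(A,hg)\ge\beta H_A(m)+h\ip gm+n\E\ent(M_q)+\frac{n\beta^2(1-q)^2}4-Cn^{0.8}.
\]
By \eqref{eq:energy} and Lemma \ref{lem:parisi}(c), the right side is at least $n(\Par+h^2/(2\beta)-Ch^3)$. Concentration transfers this bound to the expectation. \qed

\section{Analysis of the reduction and proof of Theorem \ref{thm:hard}}\label{sec:reduction}

In this section $k\to\infty$, and $o(\delta)$ stands for a deterministic quantity that is negligible compared with $\delta$, uniformly over graphs. We fix $\eps_0=\alpha\rho/200$ and assume that $\ALG$ is an $(\eps_0,\exp(-n^{0.999}))$-sampler. Define
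\[
f_U(t)=\frac1n\log Z(A_U(t)),\qquad I_U=\int_0^T\mu_{A_U(t)}\big[R(x,v)^2\big]\,\de t .
\]
The function $f_U$ is convex. Thus the integrand, which equals $2f_U'(t)/\beta$, is nondecreasing, and
\begin{equation}\label{eq:TI}
f_U(T)-f_U(0)=\beta I_U/2 .
\end{equation}
We will also use that replacing a measure by another at $W_{2,n}$-distance $\eps_0$ changes the mean of $R(x,v)^2$ by at most $2\eps_0$.

\subsection{The planted matrices and change of measure}

The event $\mathcal G=\{\|G\|_{\op}^2\le(1+\kappa)n\}$ has high probability, because $\kappa\gg\sqrt{k/n}$.

\begin{lemma}\label{lem:change}
If a set $\mathcal E$ has $\GOE(n)$-probability $p$, then $\P(A_U(t)\in\mathcal E,\ \mathcal G)\le e^{Cn/k}p^{1/8}$ for all $U\in\{0,Y\}$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
We remove the three perturbations one at a time. Given $(W_0,v,G)$, the term $tvv^\top/n$ is a shift of $W_1$ with squared Frobenius norm $t^2k^{11}\le C/k$. By \eqref{eq:shift} and Jensen's inequality,
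\[
\P(A_U(t)\in\mathcal E,\mathcal G)\le e^{Cn/k}\,\P(A_U(0)\in\mathcal E,\mathcal G)^{1/2}.
\]
Next, $W$ is a GOE matrix independent of $G$. On $\mathcal G$, \eqref{eq:Y} gives
\[
\|A_Y(0)-A_0(0)\|_F\le\frac{2\|G\|_{\op}\|Y\|_F+\|Y\|_F^2}n\le\frac C{\sqrt k}.
\]
Conditioning on $G$, we get $\P(A_U(0)\in\mathcal E,\mathcal G)\le e^{Cn/k}\,\P(A_0(0)\in\mathcal E,\mathcal G)^{1/2}$.

Finally, let $G'$ be an independent copy of $G$. By Cauchy--Schwarz and the formula for $\E[L_ML_{M'}]$,
\[
\P(A_0(0)\in\mathcal E,\mathcal G)^2\le p\,\E\Big[\one_{\mathcal G}\,e^{\theta^2\|G^\top G'\|_F^2/(2n)}\Big]=p\,\E\Big[\one_{\mathcal G}\det\Big(I-\frac{\theta^2}nG^\top G\Big)^{-k/2}\Big].
\]
Since $\theta^2(1+\kappa)=\theta$, the last expectation is at most $(1-\theta)^{-k^2/2}\le e^{Cn/k}$.
\end{proof}

\subsection{The free energy computes the maximum cut}

For $x\in\Sigma_n$ put $z_U(x)=\beta\theta(G+U)^\top x/n$. On $\mathcal G$ we have $\|z_U(x)\|\le2\beta$. For every $z\in\R^k$, completing the square gives
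\begin{equation}\label{eq:square}
\beta H_{A_U(0)}(x)=\beta H_W(x)+\ip{(G+U)z}x-\frac{n(1+\kappa)}{2\beta}\Big(\|z\|^2-\|z-z_U(x)\|^2\Big).
\end{equation}
Let $\mathcal N$ be a $1/n$-net of the ball of radius $2\beta$ in $\R^k$, of size at most $(Cn)^k$. For $S\subseteq\Sigma_n$, let $\mathcal N_U(S)$ consist of the points of $\mathcal N$ within $1/n$ of $z_U(S)$. Put $b_Y=b$ and $b_0=0$. Then \eqref{eq:square} and \eqref{eq:Y} imply, on $\mathcal G$,
\begin{equation}\label{eq:net}
\frac1n\log Z_S(A_U(0))\le\max_{z\in\mathcal N_U(S)}\Big\{\frac1n\log Z_S(W,Gz)+b_U\|z\|-\frac{1+\kappa}{2\beta}\|z\|^2\Big\}+o(\delta).
\end{equation}

\begin{lemma}\label{lem:uniform}
Let $u=\sqrt\rho/4$ and $S_v=\{x:|R(x,v)|\ge u\}$. With high probability, for all $z\in\mathcal N$,
\begin{align}
\frac1n\log Z(W,Gz)&\le\Par+\frac{\|z\|^2}{2\beta}+o(\delta),\label{eq:U1}\\
\frac1n\log Z_{S_v}(W,Gz)&\le\Par+\frac{\|z\|^2}{2\beta}-c_u\|z\|^2+o(\delta)\qquad\text{if }\|z\|\le h_u.\label{eq:U2}
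\end{align}
\end{lemma}

\begin{proof}
For fixed $z$, the vector $Gz$ is distributed as $\|z\|g$ and is independent of $(W,v)$. Deviations of size $n^{0.6}=o(\delta n)$ have probability at most $2e^{-cn^{0.2}}$, which allows a union bound over $\mathcal N$. So \eqref{eq:U1} follows from Theorem \ref{thm:response}.

For \eqref{eq:U2}, split $S_v$ according to the sign of $R(x,v)$. Given $(W,v)$, concentration in $G$ and Proposition \ref{prop:sector}(a) bound each of the two log-partition functions by $\Psi_{\|z\|}(W)+n^{0.6}$. The function $\Psi_{\|z\|}$ obeys the same Lipschitz bound in $W$ as $\log Z$. We conclude by concentration in $W$ and Proposition \ref{prop:sector}(b).
\end{proof}

\begin{proposition}\label{prop:gain}
With high probability, $f_0(0)=\Par+o(\delta)$ and $f_Y(0)=\Par+2\beta\delta\varphi+o(\delta)$.
\end{proposition}

\begin{proof}
The function $h\mapsto b_Uh-\kappa h^2/(2\beta)$ is maximal at $h_*=\beta b_U/\kappa$, where it equals $\beta b_U^2/(2\kappa)$. By \eqref{eq:Y}, this value is $2\beta\delta\varphi$ for $U=Y$ and zero for $U=0$. The upper bounds now follow from \eqref{eq:net} and \eqref{eq:U1}.

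For the lower bounds, choose $z$ with $\|z\|=h_*$ and $\|Uz\|_1=nb_Uh_*$. By \eqref{eq:square},
\[
nf_U(0)\ge\log Z(W,Gz+Uz)-\frac{n(1+\kappa)h_*^2}{2\beta}.
\]
Let $\Lambda$ be the set of nonzero rows of $Y$, so that $|\Lambda|\le2nk^{-11}=o(\delta n)$. Let $Z'$ be the partition function obtained from $Z(W,Gz)$ by deleting the sites of $\Lambda$.

Freeze the spins in $\Lambda$ to the signs of $Uz$, and apply Jensen's inequality to the Gaussian variables that touch $\Lambda$. This gives $\E\log Z(W,Gz+Uz)\ge\E\log Z'+\|Uz\|_1$. Averaging the same variables inside the logarithm gives $nF_n(h_*)\le\E\log Z'+C|\Lambda|$. Therefore, by Theorem \ref{thm:response} and concentration, with high probability
\[
f_U(0)\ge\Par+b_Uh_*-\frac{\kappa h_*^2}{2\beta}-C\big(h_*^3+n^{-1/50}\big)-o(\delta).
\]
Finally, $h_*^3\le Ck^{-10.5}$ and $n^{-1/50}=k^{-12}$ are both $o(\delta)$.
\end{proof}

\subsection{Pinning removes the gain}

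\begin{proposition}\label{prop:pin}
\begin{enumerate}
\item[(a)] With high probability, if $I_0\ge\rho T/4$ then $f_Y(T)=f_0(T)+o(\delta)$.
\item[(b)] For large $k$, $\P(I_0\ge2\rho T/5)\ge\rho/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We work on $\mathcal G$ and on the events of Lemma \ref{lem:uniform} and Proposition \ref{prop:gain}. If $I_0\ge\rho T/4$, then \eqref{eq:TI} gives
\begin{equation}\label{eq:pinned}
f_0(T)\ge\Par+\beta\rho T/8-o(\delta).
\end{equation}
Let $a=k^{-4.5}$ and partition the cube into
\[
S_1=\Sigma_n\setminus S_v,\qquad S_2=\{x\in S_v:\|G^\top x\|\ge an\},\qquad S_3=S_v\setminus S_2 .
\]
We claim that $S_1$ and $S_2$ are negligible for both values of $U$. On $S_1$ the pinning term contributes at most $\beta Tu^2/2$ per spin. By the choice of $T$ and $u$,
\[
\frac1n\log Z_{S_1}(A_U(T))\le f_U(0)+\frac{\beta Tu^2}2\le\Par+2\beta\delta+\frac{\beta\rho T}{32}+o(\delta)=\Par+\frac{\beta\rho T}{16}+o(\delta).
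\]

For $x\in S_2$ we have $\|z_U(x)\|\ge\beta\theta(a-b)$, and $b\le2k^{-6.5}$. Thus every $z\in\mathcal N_U(S_2)$ has $\|z\|\ge a/2$. We apply \eqref{eq:net}, using \eqref{eq:U2} when $\|z\|\le h_u$ and \eqref{eq:U1} otherwise. This bounds $n^{-1}\log Z_{S_2}(A_U(T))$ by
\[
\Par+\frac{\beta T}2+\max\Big\{\sup_{h\ge a/2}\big(bh-c_uh^2\big),\ \sup_{h\ge h_u}\Big(bh-\frac{\kappa h^2}{2\beta}\Big)\Big\}+o(\delta).
\]
Since $b\ll a$ and $b\ll\kappa$, the maximum is at most $-ck^{-9}$. As $T=O(k^{-10})$, the whole expression is below $\Par$ for large $k$.

Comparing with \eqref{eq:pinned}, we see that $n^{-1}\log Z_{S_3}(A_0(T))=f_0(T)+o(\delta)$. For $x\in S_3$,
\[
\frac1n\big|H_{A_Y(T)}(x)-H_{A_0(T)}(x)\big|\le ab+\frac{b^2}2=O(k^{-11})=o(\delta).
\]
So $n^{-1}\log Z_{S_3}(A_Y(T))=f_0(T)+o(\delta)$ as well. This exceeds the bounds for $S_1$ and $S_2$, and (a) follows.

(b) Let $r=\mu_{W_0}[R(x,v)^2]\in[0,1]$. Dropping the positive semidefinite spike and applying Jensen's inequality under $\mu_{W_0}$,
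\[
f_0(T)\ge\frac1n\log Z(W_0)+\frac\beta n\,\mu_{W_0}\big[H_{W-W_0}\big]+\frac{\beta Tr}2 .
\]
With high probability the first term is $\Par+o(\delta)$, by Theorem \ref{thm:response}. In the second term, the part involving $W_0$ is at most $\beta k^{-11}\|W_0\|_{\op}$ in absolute value. The part involving $W_1$ is conditionally a centered Gaussian of variance $O(1/n)$. By \eqref{eq:TI} and Proposition \ref{prop:gain}, we conclude that $I_0\ge Tr-o(\delta)$ with high probability.

The sampler is $\eps_0$-accurate on $W_0$ with high probability. Hence Proposition \ref{prop:known}(d) gives $\E r\ge\rho-2\eps_0-o(1)\ge0.9\rho$, and so $\P(r\ge\rho/2)\ge0.4\rho$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:hard} and \ref{thm:count}(a)}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We have $n/k=n^{599/600}\ll n^{0.999}$. By Lemma \ref{lem:change} and a union bound, with high probability $\ALG$ is $\eps_0$-accurate on all $2k$ matrices $A_U(jT/k)$. The Riemann sum of the monotone integrand in $I_U$ has error at most $T/k$. Given the matrices, $\widehat I_U$ has variance at most $T^2/k$. Thus, with high probability,
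\[
|\widehat I_U-I_U|\le3\eps_0T\le0.015\,\rho T\qquad\text{for }U\in\{0,Y\}.
\]
By Proposition \ref{prop:pin}(b), Algorithm \ref{alg} returns a number with probability at least $\rho/4$. With high probability, whenever it does so we have $I_0\ge\rho T/4$. Then \eqref{eq:TI} and Propositions \ref{prop:gain} and \ref{prop:pin}(a) give
\[
I_0-I_Y=\frac2\beta\Big(f_Y(0)-f_0(0)+f_0(T)-f_Y(T)\Big)=4\delta\varphi+o(\delta).
\]
The returned number is therefore within $6\eps_0T/(4\delta)+o(1)=0.48\,\alpha+o(1)$ of $\varphi$. Running $\lceil10/\rho\rceil$ independent trials and keeping the first number returned, we approximate $\varphi$ within $\pm\alpha$ with probability at least $2/3$.

It remains to check that finite precision suffices. The entries of $W_0$ and $A_U(t)$ have polynomially bounded densities. If they are generated with a sufficiently large polynomial number of digits, then with high probability all the digits read by $\ALG$ agree with those of the exact matrices. The reduction thus runs in polynomial time, and $\mathsf{NP}\subseteq\mathsf{BPP}$. This implies $\mathsf{NP}=\mathsf{RP}$ \cite{Ko82}.
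\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(a)]
The matrices $A_0(0)$ and $A_Y(0)$ do not involve $v$. By Lemma \ref{lem:change}, with high probability both avoid the exceptional set of the algorithm. By Proposition \ref{prop:gain}, their log-partition functions differ by $2\beta\delta n(\varphi+o(1))$. Since $\delta n=n^{59/60}\gg n^{0.98}$, two calls to the algorithm determine $\varphi$ up to $o(1)$.
\end{proof}

\section{High temperature: proof of Theorems \ref{thm:easy} and \ref{thm:count}(b)}\label{sec:high}

Now let $\beta<1$. Write $L(A)=Z(A)/\E Z(A)$ and $\mathsf C_A=\mu_A[xx^\top]$. We use three known results.
\begin{enumerate}
\item[(i)] \cite{ALR87} The sequence $\log L(A)$ is tight.
\item[(ii)] \cite{OAI26} There is $C_1=C_1(\beta)$ such that, with high probability, $\mathrm{Var}_{\mu_A}(f)\le C_1\sum_i\mu_A[\mathrm{Var}_i f]$ for all $f$. Here $\mathrm{Var}_i$ is the variance given the spins other than $x_i$.
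\item[(iii)] \cite{AMS22,Cel24} For each $\eps>0$, the $O(n^2)$ algorithm of \cite{AMS22}, with suitable parameters independent of $n$, has error at most $\eps/3$ with high probability.
\end{enumerate}
This algorithm satisfies
\begin{equation}\label{eq:lip}
W_{2,n}(\mu^{\alg}_A,\mu^{\alg}_{A'})\le C(\eps)\|A-A'\|_{\op}^{1/2}\qquad\text{if }\|A\|_{\op},\|A'\|_{\op}\le3 .
\end{equation}
Indeed, the error recursion in \cite[Section 5.1]{AMS22} uses the two matrices only through the bound $\|Am-A'm'\|\le3\|m-m'\|+\sqrt n\|A-A'\|_{\op}$ for $m,m'\in[-1,1]^n$. The square root comes from the final rounding.

Let $\mathcal G_n$ be the set of matrices $A_0$ with $|\log L(A_0)|\le\sqrt n/2$ and $\|A_0\|_{\op}\le5/2$ for which the conclusions of (ii) and (iii) hold. It has high probability. Applying (ii) to linear functions gives $\|\mathsf C_{A_0}\|_F\le C_1\sqrt n$ on $\mathcal G_n$. By convexity of $\log Z$,
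\begin{equation}\label{eq:convex}
\frac\beta2\ip{A-A_0}{\mathsf C_{A_0}}\le\log L(A)-\log L(A_0)\le\frac\beta2\ip{A-A_0}{\mathsf C_A}.
\end{equation}
The plan is to compare $A$ with a nearby element of $\mathcal G_n$. For this we need to control $\mathsf C_A$ outside an exponentially small event.

\begin{lemma}\label{lem:cov}
For large $n$, $\P(\|\mathsf C_A\|_F>C\sqrt n)\le e^{-cn}$.
\end{lemma}

\begin{proof}
Choose $\beta_1>\beta$ with $\beta_1^2<\beta$, and then $\lambda\in(1/\beta,1/\beta_1^2)$. For configurations $x^1,x^2,\dots$ define
\[
S_j=\frac1n\sum_{l\le j}x^l(x^l)^\top,\qquad V_j=\sum_{l<l'\le j}R(x^l,x^{l'})^2,\qquad\tau=\min\{j:\|S_j\|_{\op}>\lambda\}.
\]
Let $\E_0$ denote the expectation over independent uniform configurations. The Gaussian shift formula gives, for any set $\mathcal E$ and any function $\phi$ of $j$ configurations,
\begin{equation}\label{eq:plant}
\E\Big[\one_{\mathcal E}(A)\,L(A)^j\,\mu_A^{\otimes j}[\phi]\Big]=\E_0\Big[\phi\,e^{\beta^2nV_j/2}\,\P(A+\beta S_j\in\mathcal E)\Big].
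\end{equation}
For $0\preceq Q\prec I$, Gaussian linearization and $\cosh s\le e^{s^2/2}$ show that $\E_0e^{\ip x{Qx}/2}\le\det(I-Q)^{-1/2}$. We have $n(V_j-V_{j-1})=\ip{x^j}{S_{j-1}x^j}$, and $S_{j-1}$ has rank less than $j$. Integrating out one configuration at a time, we obtain
\begin{equation}\label{eq:seq}
\E_0\big[\one_{\tau\ge j}\,e^{\beta_1^2nV_j/2}\big]\le D^{j^2},\qquad D=(1-\beta_1^2\lambda)^{-1/2}.
\end{equation}

Define $\eta>0$ by $2+2\eta=\beta\lambda+1/(\beta\lambda)$, and let $\mathcal E=\{A:\lambda_{\max}(A)\le2+\eta\}$. A rank-one spike of strength $\beta\lambda>1$ moves the top eigenvalue to $2+2\eta$ \cite{FP07}. By concentration, there is $c_1>0$ such that $\P(A\notin\mathcal E)\le e^{-c_1n}$, and $\P(A+\beta S_j\in\mathcal E)\le e^{-c_1n}$ whenever $\tau=j$.

Let $\ell=\lfloor c_2\sqrt n\rfloor$, with $c_2$ so small that $\ell^2\log D+\ell\sqrt n\le c_1n/4$. By \eqref{eq:plant}, \eqref{eq:seq} and Markov's inequality, outside an event of probability $e^{-cn}$ we have
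\[
L^j\mu_A^{\otimes j}(\tau=j)\le D^{j^2}e^{-c_1n/2}\quad(j\le\ell),\qquad L^\ell\mu_A^{\otimes\ell}\big[\one_{\tau>\ell}\,e^{(\beta_1^2-\beta^2)nV_\ell/2}\big]\le D^{\ell^2}e^n .
\]
By \eqref{eq:iso} and the first inequality in \eqref{eq:convex}, we also have $L\ge e^{-\sqrt n}$ outside such an event. Together these bounds give $\mu_A^{\otimes\ell}(\tau\le\ell)=o(1)$, and then $\mu_A^{\otimes\ell}(V_\ell\le C)\ge1/2$.

Put $\varrho=\mu_A^{\otimes2}[R^2]=\|\mathsf C_A\|_F^2/n^2$ and $y=\ell^2\varrho$. Under $\mu_A^{\otimes\ell}$, the mean of $V_\ell$ is at least $y/4$. Since $\mu_A[R(\cdot,x)^2]\le\|\mathsf C_A\|_{\op}/n\le\varrho^{1/2}$ for all $x$, its variance is at most $\ell^2\varrho+\ell^3\varrho^{3/2}=y+y^{3/2}$. Chebyshev's inequality now forces $y\le C'$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:easy} and \ref{thm:count}(b)]
Fix $r\in(0,1/2)$. By \eqref{eq:iso} and Lemma \ref{lem:cov}, with probability at least $1-e^{-c(r)n}$ we have $\|\mathsf C_A\|_F\le C\sqrt n$, and $\|A-A_0\|_F\le r$ for some $A_0\in\mathcal G_n$. Then \eqref{eq:convex} gives $|\log L(A)|\le C\sqrt n$, which is Theorem \ref{thm:count}(b). It also gives
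\[
\KL(\mu_A\|\mu_{A_0})\le\frac\beta2\ip{A-A_0}{\mathsf C_A-\mathsf C_{A_0}}\le Cr\sqrt n .
\]
The Poincar\'e inequality (ii) implies exponential concentration \cite[Section 3.1]{Led01}. That is, there is $\lambda_0=\lambda_0(C_1)>0$ such that $\mu_{A_0}[\exp(\lambda_0(f-\mu_{A_0}[f])/\sqrt n)]\le C$ for every $f$ that is $1$-Lipschitz in Hamming distance. On the cube, $\|x-x'\|^2$ is four times the Hamming distance. Kantorovich duality and the Donsker--Varadhan inequality therefore yield
\[
W_{2,n}(\mu_A,\mu_{A_0})^2\le\frac{4\big(\KL(\mu_A\|\mu_{A_0})+C\big)}{\lambda_0\sqrt n}\le Cr+o(1).
\]
Combining this with (iii) at $A_0$ and with \eqref{eq:lip}, we get $W_{2,n}(\mu_A^{\alg},\mu_A)\le\eps/3+C(\eps)\sqrt r+o(1)$. This is below $\eps$ for $r$ small.
\end{proof}

\appendix

\section{The Onsager term: proof of Lemma \ref{lem:band}}\label{app}

Given $m$, let $y=x-m$ and $y'=x'-m$, with $x,x'\sim\pi$ independent. Let $\mathbb Q$ be the law of $W+\beta yy^\top/n$, and let $\mathcal D=\KL(\mathbb Q\|\GOE(n))$, a function of $m$. We first prove that
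\begin{equation}\label{eq:KL}
\E\mathcal D\le C\sqrt{n\log n}.
\end{equation}

By the Gaussian shift formula,
\[
\E\mathcal D=\E\log\E_{y'}\exp\Big(\beta H_W(y')-\frac{\beta^2\|y'\|^4}{4n}+\frac{\beta^2\ip y{y'}^2}{2n}\Big).
\]
If $r$ is the point of the grid $n^{-1/2}\mathbb Z\cap[-5,5]$ closest to $\ip y{y'}/n$, then $\ip y{y'}^2/(2n)\le r\ip y{y'}-nr^2/2+1$. Hence $\E\mathcal D\le\E\max_r\big(\Xi_r-n\beta^2r^2/2\big)+C\log n$, where $r$ ranges over the grid and
\[
\Xi_r=\log\E_{y'}\exp\Big(\beta H_W(y')-\frac{\beta^2\|y'\|^4}{4n}+\beta^2r\ip y{y'}\Big).
\]
Interpolate between the first two terms of the exponent and $\beta\sqrt{|r|}\ip g{y'}-\beta^2|r|\|y'\|^2/2$. By Gaussian integration by parts, the derivative along this path is an average of $\frac{n\beta^2}4(2|r|R-R^2)\le n\beta^2r^2/4$, with $R$ the overlap of two copies of $y'$. Thus
\[
\E_W\Xi_r\le\frac{n\beta^2r^2}4+\sum_{i\le n}\psi_i(r),\qquad\psi_i(r)=\E_{g_i}\log\E_{y_i'}e^{\beta\sqrt{|r|}\,g_iy_i'+\beta^2ry_iy_i'-\beta^2|r|y_i'^2/2}.
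\]
The variables $\psi_i(r)$ are i.i.d.\ and bounded; let $\psi(r)$ be their mean. Gaussian concentration in $W$, Hoeffding's inequality and a union bound over the grid give
\[
\E\mathcal D\le n\max_r\Big(\psi(r)-\frac{\beta^2r^2}4\Big)+C\sqrt{n\log n}.
\]

For $r\ge0$, let $Q^\pm$ be the conditional law of $g_1\pm\beta\sqrt r\,y_1$ given $m_1$, and let $\mathsf N$ be the standard Gaussian law. Then $\psi(r)=\E\KL(Q^+\|\mathsf N)$, and by symmetry
\[
\psi(-r)=\E\big[\KL(Q^-\|\mathsf N)-\KL(Q^-\|Q^+)\big]\le\psi(r).
\]
By the I-MMSE relation \cite{GSV05}, $\psi'(r)$ equals $\beta^2/2$ times the second moment of the posterior mean of $y_1$.

On $[q,1]$ we have $\de X=\beta^2\tanh(X)\,\de t+\beta\,\de B$. This is the evolution of the posterior field of a spin with prior mean $M_q$ observed in Gaussian noise. So for $r\le1-q$ the posterior mean of $y_1$ is distributed as $M_{q+r}-M_q$, and its second moment is $\Gamma(q+r)-q$. For $r>1-q$ the second moment is at most $\E y_1^2=1-q<r$. By \eqref{eq:opt}, it follows that $\psi(r)\le\beta^2r^2/4$ for all $r\ge0$. This proves \eqref{eq:KL}.

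By Markov's inequality, $\mathcal D\le n^{0.55}$ with high probability. Condition on $(m,\mathcal T)$. Let $\mathbb Q_{\mathcal T}$ be defined as $\mathbb Q$, but with $\pi$ conditioned on $\mathcal T$. Let $L_{\mathcal T}$ be its density and $\mathcal D_{\mathcal T}$ its relative entropy with respect to $\GOE(n)$. The law $\mathbb Q$ is a mixture of two laws in which $\mathbb Q_{\mathcal T}$ has weight at least $1/2$. Hence $\mathcal D_{\mathcal T}\le2(\mathcal D+\log2)$.

The function $\log L_{\mathcal T}$ is $C\sqrt n$-Lipschitz in the standard Gaussian coordinates, and its mean under $\mathbb Q_{\mathcal T}$ is $\mathcal D_{\mathcal T}\ge0$. Talagrand's transport inequality \cite{Tal96} gives
\[
\E_W\log L_{\mathcal T}(W)\ge-C\sqrt{n\mathcal D_{\mathcal T}}\ge-Cn^{0.775}.
\]
The quantity in the lemma is $\log L_{\mathcal T}(W)+\log\pi(\mathcal T)$, so concentration in $W$ finishes the proof. \qed

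\end{document}
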